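\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hr}{H_{V,\mathrm{r}}^{1}}
\newcommand{\hyp}[1]{(\mathbf{f}_{#1})}

\begin{document}

\title{A short existence proof for nonlinear Schr\"{o}dinger equations\\
without compatibility conditions on the potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Guida and Rolando on nonnegative
radial solutions of $-\triangle u+V(|x|)u=K(|x|)f(u)$ in $\R^{N}$, where the
potentials obey unrelated power bounds at zero and at infinity. One elementary
pointwise inequality replaces the compact embeddings into sums of weighted
Lebesgue spaces and the theory of Nemytski\u{\i} operators on such sums. It
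handles the origin and infinity, and super-linear and sub-linear growth, at the
same time, over the full range of exponents.\bigskip

\noindent \textbf{MSC (2020):} Primary 35J60; Secondary 35J20, 46E35\smallskip

\noindent \textbf{Keywords:} Nonlinear Schr\"{o}dinger equation, singular or
vanishing potentials, radial estimates, ground states
\end{abstract}

\section{Introduction and main results}

This note concerns the equation
\begin{equation}
-\triangle u+V(|x|)u=K(|x|)f(u)\quad \text{in }\R^{N},\ N\geq 3.  \label{Eq}
\end{equation}
The nonlinearity $f:\R\to\R$ is continuous and vanishes at $0$, and
$F(t):=\int_0^t f(s)\,ds$. The potentials are subject to the following
conditions, for some real numbers $a_0,a,b_0,b$:

\begin{itemize}
\item[$(\mathbf{V})$] $V:(0,+\infty)\to[0,+\infty)$ is continuous,
$\displaystyle\liminf_{r\to0^+}r^{-a_0}V(r)>0$ and
$\displaystyle\liminf_{r\to+\infty}r^{-a}V(r)>0$;

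\item[$(\mathbf{K})$] $K:(0,+\infty)\to(0,+\infty)$ is continuous,
$\displaystyle\limsup_{r\to0^+}r^{-b_0}K(r)<\infty$ and
$\displaystyle\limsup_{r\to+\infty}r^{-b}K(r)<\infty$.
\end{itemize}

\noindent We write $r=|x|$ and identify functions of $r$ with radial functions
on $\R^N$. The energy space is the Hilbert space
\[
H_V^1:=\Big\{u\in D^{1,2}(\R^N):\int_{\R^N}Vu^2dx<\infty\Big\},\qquad
(u\mid h):=\int_{\R^N}(\nabla u\cdot\nabla h+Vuh)\,dx,
\]
with norm $\|\cdot\|$, and $\Hr$ is its closed subspace of radial functions. A
\emph{radial solution} of (\ref{Eq}) is a function $u\in\Hr$ with
\begin{equation}
(u\mid h)=\int_{\R^N}Kf(u)h\,dx\qquad\text{for all }h\in\Hr.  \label{weak}
\end{equation}

Under $(\mathbf{V})$ and $(\mathbf{K})$, radial solutions were found by Su,
Wang and Willem \cite{SWW} for super-linear $f$, and by Su and Tian \cite{ST}
for sub-linear powers. Both results need a relation between the pairs
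$(a_0,b_0)$ and $(a,b)$. Guida and Rolando \cite{GR} dispensed with it by
bounding $f$ with the minimum of two powers, one suited to the origin and the
other to infinity. Our purpose is to give a simpler proof of their theorems.

We first recall the admissible exponents. Put
$b_*(a_0)=\underline{b}(a_0)=-\infty$ if $a_0<-(2N-2)$, and otherwise
\[
b_*(a_0):=\min\Big\{a_0,-\frac{N-a_0}{2},-\frac{N+2}{2}\Big\},\qquad
\underline{b}(a_0):=\min\{a_0,-2\},
\]
so that $b_*\leq\underline{b}$. Whenever the denominators are nonzero, let
\[
p(\alpha,\beta):=2\,\frac{N+\beta}{N+\alpha},\qquad
P(\alpha,\beta):=2\,\frac{2N-2+2\beta-\alpha}{2N-2+\alpha}.
\]
These two numbers coincide for $\alpha=-2$. For $b_0>b_*(a_0)$, and with
$p_0=p(a_0,b_0)$, $P_0=P(a_0,b_0)$, the intervals introduced in \cite{GR} are
\begin{align}
\mathcal{I}_1&:=\begin{cases}
(\max\{1,p_0,P_0\},\,+\infty) & \text{if }a_0<-(2N-2)\\
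(\max\{1,p_0\},\,+\infty) & \text{if }a_0=-(2N-2)\\
(\max\{1,p_0\},\,P_0) & \text{if }-(2N-2)<a_0<-N\\
(1,\,P_0) & \text{if }a_0=-N\\
(1,\,\min\{p_0,P_0\}) & \text{if }-N<a_0<-2\\
(1,\,p(-2,b_0)) & \text{if }a_0\geq-2,
\end{cases}  \label{I1}\\
\mathcal{I}_2&:=\begin{cases}
(\max\{1,p(-2,b)\},\,+\infty) & \text{if }a\leq-2\\
(\max\{1,p(a,b),P(a,b)\},\,+\infty) & \text{if }a>-2.
\end{cases}  \label{I2}
\end{align}
In both theorems the growth condition is
\begin{itemize}
\item[$\hyp1$]
$\displaystyle\sup_{t>0}\frac{|f(t)|}{\min\{t^{q_1-1},t^{q_2-1}\}}<+\infty$,
where $q_1\in\mathcal{I}_1$ and $q_2\in\mathcal{I}_2$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 4]{GR}}]\label{THM:super}
Let $(\mathbf{V})$ and $(\mathbf{K})$ hold with $b_0>\underline{b}(a_0)$, and
let $\hyp1$ hold with $q_1,q_2>2$. Suppose that, for some $\theta>2$ and
$t_0>0$, one of the following is true:
\begin{itemize}
\item[$\hyp2$] $0\leq\theta F(t)\leq f(t)t$ for all $t>0$, and $F(t_0)>0$;
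\item[$\hyp3$] $0<\theta F(t)\leq f(t)t$ for all $t\geq t_0$, and
$K\in L^1(\R^N)$.
\end{itemize}
Then (\ref{Eq}) admits a radial solution $u\geq0$, $u\neq0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6]{GR}}]\label{THM:sub}
Let $(\mathbf{V})$ and $(\mathbf{K})$ hold with
$b_0>\min\{a_0,-\frac{N-a_0}{2},-\frac{N+2}{2}\}$ and $b<\max\{a,-2\}$, and let
$\hyp1$ hold with $q_1,q_2<2$. Suppose that
\begin{itemize}
\item[$\hyp4$] $\displaystyle\liminf_{t\to0^+}t^{-\theta}F(t)>0$ for some
$\theta<2$.
\end{itemize}
Then (\ref{Eq}) admits a radial solution $u\geq0$, $u\neq0$.
\end{theorem}

The difficulty in both theorems is the compactness of the nonlinear term. In
\cite{GR} it is imported from two other papers. The embedding of $\Hr$ into the
sum $L_K^{q_1}+L_K^{q_2}$ of weighted Lebesgue spaces is compact by three
theorems of \cite{BGR1}, which use radial estimates proved in \cite{BGR2}. The
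nonlinear part of the energy is of class $C^1$ on that sum by the results of
\cite{BPR}. The later extensions \cite{BGRp,BGRq} follow the same scheme: the
origin and infinity are treated separately, by H\"{o}lder and Sobolev
inequalities with an auxiliary exponent chosen case by case. These embedding
theorems also cover potentials more general than ours.

Our argument compares $K$ with the effective potential $W$, equal to
$\max\{r^{a_0},r^{-2}\}$ for $r\leq1$ and to $\max\{r^{a},r^{-2}\}$ for $r>1$,
at the two heights
\begin{equation}
\ell:=\big(r^{N}W\big)^{-1/2}\qquad\text{and}\qquad
L:=\big(r^{N-1}\sqrt{W}\big)^{-1/2}.  \label{heights}
\end{equation}
Let $q$ stand for $q_1$ near the origin and for $q_2$ near infinity. All the
cases in (\ref{I1}) and (\ref{I2}) turn out to express the same condition:
$q>1$, and the given power bound for $K$ forces $Kt^{q-2}/W\to0$ both for
$t=\ell$ and for $t=L$. Since powers are monotone, the same is true for every
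$t$ in between. For a radial function $u$ of bounded norm, $|u|+\ell$ does lie
in between, up to a constant factor. Hence
\[
K|f(u)|\leq C\min\{r^{\delta},r^{-\delta}\}\,W\,(|u|+\ell)
\]
for some $\delta>0$, and compactness follows by dominated convergence.

In this way we need no sum spaces, no interpolation and no compact embedding
theorem, and the compactness proof does not distinguish between $q>2$ and
$q<2$. Beyond basic properties of Sobolev functions, we quote only Hardy's
inequality and the Mountain Pass Theorem. Theorems \ref{THM:super} and
\ref{THM:sub} are proved in Section \ref{SEC:proofs}, and the ground state
theorem of \cite{GR} in Section \ref{SEC:GS}.

\begin{remark}
Several ingredients are borrowed. The bound $|u|\leq C\|u\|L$ is the weighted
form of Strauss' radial lemma \cite{Strauss}, known from \cite{SWW,BGR2}. We
reprove it by the usual differentiation argument (compare \cite{BGRq} and, in
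dimension one, \cite{APS}). That Hardy's inequality supplies the potential
$r^{-2}$ for free is noted in \cite{BGR1}. For $q>2$, estimating $|u|^{q-2}$ by
the radial lemma and keeping a quadratic factor is a standard device
\cite{Strauss,SWW}, and a different pointwise domination of the nonlinear term
is used without symmetry in \cite{AS}. The concluding variational steps are
classical and are those of \cite{SWW,ST,GR}. What we add is the lower height
$\ell$ and the passage from $|u|$ to $|u|+\ell$ (Lemma \ref{LEM:key}), which
reduce the whole range of exponents to a single estimate.
\end{remark}

\section{Proof of Theorems \ref{THM:super} and \ref{THM:sub}}\label{SEC:proofs}

Throughout this section we assume $(\mathbf{V})$, $(\mathbf{K})$,
$b_0>b_*(a_0)$ and $\hyp1$, which hold in both theorems. As we look for
nonnegative solutions, we redefine $f(t):=0$ for $t<0$. The letter $C$ denotes
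positive constants depending only on the data; any further dependence is shown
by a subscript.

Regard $\alpha,\beta,q$ as step functions of $r$:
\[
(\alpha,\beta,q):=\begin{cases}
(\min\{a_0,-2\},\,b_0,\,q_1) & \text{if }0<r\leq1\\
(\max\{a,-2\},\,b,\,q_2) & \text{if }r>1.
\end{cases}
\]
The effective potential and the heights (\ref{heights}) are then the locally
Lipschitz functions
\[
W=r^{\alpha},\qquad \ell=r^{-(N+\alpha)/2},\qquad L=r^{-(2N-2+\alpha)/4}
\qquad(r>0).
\]
For all $r>0$ and $t\in\R$ we have
\begin{equation}
r^{-2}\leq W\leq C(V+r^{-2}),\qquad K\leq Cr^{\beta},\qquad
|f(t)|\leq C|t|^{q-1}.  \label{data}
\end{equation}
Indeed, the upper bounds for $W$ and $K$ hold for small and for large $r$ by
$(\mathbf{V})$ and $(\mathbf{K})$, and in between because $r^2W$ and
$r^{-\beta}K$ are continuous. The bound for $f$ follows from $\hyp1$. Note also
that $L=(r^2W)^{1/4}\ell\geq\ell$.

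Every $u\in\Hr$ has a representative that is locally absolutely continuous in
$r\in(0,+\infty)$, with $|\nabla u|=|u'|$. We always use this representative.

\begin{lemma}\label{LEM:radial}
For all $h\in H_V^1$, $u\in\Hr$ and $r>0$,
\[
\int_{\R^N}Wh^2dx\leq C\|h\|^2\qquad\text{and}\qquad|u(r)|\leq C\|u\|\,L(r).
\]
\end{lemma}

\begin{proof}
The first estimate follows from (\ref{data}) and Hardy's inequality
\[
\int_{\R^N}\frac{h^2}{|x|^{2}}\,dx\leq\frac{4}{(N-2)^2}\int_{\R^N}|\nabla h|^2dx,
\qquad h\in D^{1,2}(\R^N).
\]
For the second, let $y:=u^2/L^2=r^{N-1}\sqrt{W}u^2$. Since $1/r\leq\sqrt{W}$,
almost everywhere we have
\[
\frac{y}{r}+|y'|\leq C\,\frac{y}{r}+2r^{N-1}\sqrt{W}\,|uu'|
\leq Cr^{N-1}\big(Wu^2+|u'|^2\big).
\]
The integral of the right hand side over $(0,+\infty)$ is at most $C\|u\|^2$.
Thus $y/r$ is integrable, which forces $\inf y=0$, and so
$\sup y\leq\int_0^\infty|y'|\,dr\leq C\|u\|^2$.
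\end{proof}

The next lemma is the main step, and the only one in which the definitions of
$\mathcal{I}_1$ and $\mathcal{I}_2$ enter.

\begin{lemma}\label{LEM:key}
There is $\delta>0$ such that, with $\omega:=\min\{r^{\delta},r^{-\delta}\}$,
for every $M>0$ one has
\begin{equation}
Kt^{q-1}\leq C_M\,\omega\,W\,(t+\ell)\qquad
\text{whenever }r>0\text{ and }0\leq t\leq ML(r).  \label{key}
\end{equation}
\end{lemma}

\begin{proof}
We have $r^{\beta}\ell^{q-2}=Wr^{e}$ and $r^{\beta}L^{q-2}=Wr^{E}$, where
\begin{align*}
e&:=\beta-\alpha-\frac{N+\alpha}{2}\,(q-2)
=\frac{N+\alpha}{2}\,\big(p(\alpha,\beta)-q\big),\\
E&:=\beta-\alpha-\frac{2N-2+\alpha}{4}\,(q-2)
=\frac{2N-2+\alpha}{4}\,\big(P(\alpha,\beta)-q\big).
\end{align*}
Comparing the factored forms with (\ref{I1}) and (\ref{I2}), we see that $e$
and $E$ are positive for $r\leq1$ and negative for $r>1$. (A factored form is
undefined only if $r\leq1$ and $a_0=-N$ or $a_0=-(2N-2)$, respectively. The
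exponent in question is then $b_0-a_0=b_0-b_*(a_0)>0$.) Hence
$r^{e},r^{E}\leq\omega$ for some $\delta>0$.

The number $s:=t+\ell$ lies between $\ell$ and $(M+1)L$, and a power attains
its maximum on an interval at an endpoint. Since $q>1$, we get
\[
Kt^{q-1}\leq Cr^{\beta}s^{q-2}\,s\leq C_M\,r^{\beta}\big(\ell^{q-2}+L^{q-2}\big)\,s
\leq 2C_M\,\omega\,W\,s. \qedhere
\]
\end{proof}

For $u\in\Hr$, define $\Phi(u)\in\R$ and $T(u)\in\Hr$ by
\[
\Phi(u):=\int_{\R^N}KF(u)\,dx,\qquad
(T(u)\mid h):=\int_{\R^N}Kf(u)h\,dx\quad\text{for all }h\in\Hr.
\]

\begin{lemma}\label{LEM:Phi}
The maps $\Phi$ and $T$ are well defined, and:
\begin{itemize}
\item[(i)] $|\Phi(u)|\leq C(\|u\|^{q_1}+\|u\|^{q_2})$;
\item[(ii)] if $u_n\rightharpoonup u$ weakly in $\Hr$, then $T(u_n)\to T(u)$
strongly;
\item[(iii)] $\Phi$ is of class $C^1$ with gradient $T$, and it is sequentially
weakly continuous.
\end{itemize}
\end{lemma}

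\begin{proof}
Let $B\subset\Hr$ be bounded, and put $G(u):=Kf(u)/\sqrt{W}$. For $u\in B$,
Lemma \ref{LEM:radial} allows us to take $t=|u(r)|$ in (\ref{key}). Since
$W\ell^2=r^{-N}$, we obtain
\begin{equation}
K|u|^{q}\leq C_B\,\omega\,\big(Wu^2+r^{-N}\big),\qquad
G(u)^2\leq C_B\,\omega^2\big(Wu^2+r^{-N}\big).  \label{dom}
\end{equation}
As $\omega\leq1$ and $\omega r^{-N}\in L^1(\R^N)$, the integrals of both right
hand sides are bounded for $u\in B$. Because $|F(u)|\leq C|u|^q$ and
$Kf(u)h=G(u)\sqrt{W}h$, it follows that $\Phi$ and $T$ are well defined and
bounded on bounded sets, and that
\begin{equation}
\|T(u)-T(v)\|\leq C\,\|G(u)-G(v)\|_{L^2(\R^N)}.  \label{TG}
\end{equation}

(i) We have just seen that $\int_{\R^N}K|u|^qdx\leq C$ if $\|u\|=1$. Now use
homogeneity, separately on $\{r\leq1\}$ and on $\{r>1\}$.

(ii) Take $B$ containing $u$ and all the $u_n$. By Lemma \ref{LEM:radial},
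evaluation at any $r>0$ is a continuous linear functional on $\Hr$. Hence
$u_n\to u$ and $G(u_n)\to G(u)$ pointwise. On an annulus
$\{1/R\leq r\leq R\}$ these functions are uniformly bounded, again by Lemma
\ref{LEM:radial}, so dominated convergence applies there. Outside the annulus,
(\ref{dom}) bounds the integrals of $G(u_n)^2$ and $G(u)^2$ by
$C_BR^{-2\delta}$. Therefore
\[
\limsup_{n\to\infty}\|G(u_n)-G(u)\|_{L^2(\R^N)}^2\leq C_BR^{-2\delta}
\qquad\text{for every }R>1.
\]
Let $R\to+\infty$ and apply (\ref{TG}).

(iii) Since $G$ is bounded in $L^2(\R^N)$ along segments, Fubini's theorem
gives
\[
\Phi(u+h)-\Phi(u)=\int_0^1(T(u+sh)\mid h)\,ds.
\]
The map $T$ is continuous by (ii), so $\Phi\in C^1$ and $\nabla\Phi=T$. If
$h=h_n\rightharpoonup0$, the integrand is uniformly bounded and tends to $0$
for each $s$, again by (ii). Thus $\Phi(u+h_n)\to\Phi(u)$.
\end{proof}

The radial solutions of (\ref{Eq}) are therefore the critical points of
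\[
I(u):=\tfrac12\|u\|^2-\Phi(u),\qquad \nabla I(u)=u-T(u).
\]
They are nonnegative, because $h=\min\{u,0\}$ in (\ref{weak}) gives
$\|h\|^2=0$. It remains to find a nonzero one. For this we fix a radial
function $\varphi\in C_{\mathrm{c}}^\infty(\R^N\setminus\{0\})$ with
$\varphi\geq0$ and $\varphi\neq0$.

We use the Mountain Pass Theorem \cite{AR} in the following form (see
\cite[Theorem 2.9]{Willem}). Let $I$ be a $C^1$ functional on a Hilbert space
$X$ satisfying the Palais--Smale condition: every sequence with $I(u_n)$
bounded and $\nabla I(u_n)\to0$ has a convergent subsequence. Suppose that
$I(0)=0$, that $I(u)\geq\frac14\|u\|^2$ near $0$, and that $I$ takes a negative
value. Then
\begin{equation}
c:=\inf\Big\{\max_{[0,1]}I\circ\gamma\ :\ \gamma\in C([0,1];X),\ \gamma(0)=0,\
I(\gamma(1))<0\Big\}  \label{level}
\end{equation}
is a positive critical value of $I$.

\begin{proof}[Proof of Theorem \ref{THM:super}]
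Since $q_1,q_2>2$, Lemma \ref{LEM:Phi}(i) gives $I(u)\geq\frac14\|u\|^2$ near
$0$. Under either $\hyp2$ or $\hyp3$, the function $t^{-\theta}F(t)$ is
nondecreasing on $[t_0,+\infty)$ and positive at $t_0$. Thus
$F(t)\geq mt^\theta-C$ for all $t\geq0$, with $m>0$, and
\[
I(\lambda\varphi)\leq\frac{\lambda^2}{2}\|\varphi\|^2
-m\lambda^\theta\int_{\R^N}K\varphi^\theta dx
+C\int_{\operatorname{supp}\varphi}K\,dx<0\qquad\text{for large }\lambda>0.
\]

Next, there is a constant $\kappa\geq0$ such that $\kappa K\in L^1(\R^N)$ and
$\theta F(t)\leq f(t)t+\kappa$ on $\R$. Namely, take $\kappa=0$ under $\hyp2$,
and $\kappa=\max_{0\leq t\leq t_0}|\theta F(t)-f(t)t|$ under $\hyp3$. Hence
\[
\Big(\frac{\theta}{2}-1\Big)\|u\|^2\leq\theta I(u)-(\nabla I(u)\mid u)
+\int_{\R^N}\kappa K\,dx,
\]
and every Palais--Smale sequence $\{u_n\}$ is bounded. Along a weakly
convergent subsequence, $u_n=T(u_n)+\nabla I(u_n)$ converges strongly by Lemma
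\ref{LEM:Phi}(ii). So $I$ has a critical point at the level $c>0$ defined in
(\ref{level}), and this point is not $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:sub}]
Since $q_1,q_2<2$, Lemma \ref{LEM:Phi} shows that $I$ is coercive and
sequentially weakly lower semicontinuous. It therefore has a minimum point,
which is a critical point. By $\hyp4$ there is $m>0$ with $F(t)\geq mt^\theta$
for small $t>0$; in particular $\theta>0$. As $\theta<2$,
\[
I(\lambda\varphi)\leq\frac{\lambda^2}{2}\|\varphi\|^2
-m\lambda^\theta\int_{\R^N}K\varphi^\theta dx<0\qquad\text{for small }\lambda>0.
\]
Hence the minimum point is not $0$.
\end{proof}

\begin{remark}
The solutions $u$ found above satisfy (\ref{weak}) for nonradial $h\in H_V^1$
as well, a fact for which \cite{GR} refers to \cite{BGR2}. Indeed, by Lemma
\ref{LEM:radial} the functional
$h\mapsto(u\mid h)-\int_{\R^N}G(u)\sqrt{W}h\,dx$ is continuous on all of
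$H_V^1$. It is invariant under orthogonal transformations, so its Riesz
representative $w$ is radial. Taking $h=w$ in (\ref{weak}) gives $w=0$.
\end{remark}

\section{Existence of a ground state}\label{SEC:GS}

We finally recover \cite[Theorem 15]{GR}, where $f(t)/t$ is assumed to be
strictly increasing. As in the proof given there, $I$ is the functional built
with $f=0$ on $(-\infty,0)$. A \emph{radial ground state} is a nonzero radial
solution that minimizes $I$ on the Nehari set
\[
\mathcal{N}:=\{v\in\Hr\setminus\{0\}:(\nabla I(v)\mid v)=0\}.
\]
The argument is the classical comparison of the mountain pass level with the
maxima of $I$ along rays (see \cite[Chapter 4]{Willem}), which is also the one
used in \cite{GR}.

\begin{theorem}
In the setting of Theorem \ref{THM:super}, suppose that $\hyp2$ holds and that
$f(t)/t$ is nondecreasing on $(0,+\infty)$. Then (\ref{Eq}) admits a
nonnegative radial ground state.
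\end{theorem}

\begin{proof}
The solution found in Theorem \ref{THM:super} lies in $\mathcal{N}$ and has
energy $c$. So it suffices to prove that $c\leq I(v)$ for each
$v\in\mathcal{N}$. For $t>0$, the identity $\|v\|^2=\int_{\R^N}Kf(v)v\,dx$
gives
\[
\frac{d}{dt}I(tv)=t\int_{\{v>0\}}K\Big(\frac{f(v)}{v}-\frac{f(tv)}{tv}\Big)v^2dx.
\]
This is nonnegative for $t<1$ and nonpositive for $t>1$, whence
$I(tv)\leq I(v)$ for all $t\geq0$.

The same identity shows that $f(v)>0$ on a set of positive measure. Since $f$
is continuous and nonnegative, $F(v)>0$ on that set, and so $\Phi(v)>0$. By
$\hyp2$ we have $\Phi(tv)\geq t^\theta\Phi(v)$ for $t\geq1$, so that
$I(\tau v)<0$ for some $\tau>1$. The segment from $0$ to $\tau v$ is then an
admissible path in (\ref{level}), and $c\leq I(v)$ follows.
\end{proof}

\end{document}
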